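# Complete operator-norm expansions of the resolvent of locally periodic elliptic systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider second-order elliptic systems on $\mathbb R^d$ with coefficients $A(x,x/\varepsilon)$ that are periodic, and merely bounded, in the second variable. We approximate the resolvent to every order in the operator norm $H^{-1}\to H^1$. If $A$ is uniformly continuous in $x$ with modulus $\omega$, we give an explicit approximation with error $O(\varepsilon+\omega(\varepsilon))$ and a convergent expansion with this ratio. If $A$ is smooth in $x$, we give a complete asymptotic series in powers of $\varepsilon$, built from $\varepsilon$-independent operators and symbols.

## 1. Known results and what is new

Borisov [1], following the periodic theory of Birman–Suslina [3] and Zhikov [4], studied self-adjoint systems $B(\partial)^*A(x,x/\varepsilon)B(\partial)$ with lower-order terms. His coefficients have some smoothness in both variables. For the resolvent $R_\varepsilon$, the homogenized resolvent $R_0$ and a corrector $\mathcal L_\varepsilon$, his main theorem states
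$$\|R_\varepsilon-R_0\|_{L^2\to L^2}\le C\varepsilon,\qquad \|R_\varepsilon-(1+\varepsilon\mathcal L_\varepsilon)R_0\|_{L^2\to H^1}\le C\varepsilon. \tag{1.1}$$

The strongest later results known to me are the following.

* For coefficients Lipschitz in $x$ and bounded in the fast variable, Pastukhova–Tikhomirov [5] proved estimates of type (1.1) in the scalar case. Senik [6] treated non-self-adjoint systems and obtained error $O(\varepsilon^2)$ in $L^2\to L^2$ and $O(\varepsilon)$ in $L^2\to H^1$. See also Pastukhova [9].
* Senik treated Hölder dependence on $x$ [7], and recently general moduli $\omega$ [8]. The rate in [8] is $\omega(\varepsilon)$ in $L^p\to L^p$ and, in the interior, in $L^p\to W^{1,p}$. That paper allows boundaries and interfaces, which are not considered here.
* For purely periodic coefficients, Pastukhova [10] obtained error $O(\varepsilon^2)$ in $H^1\to H^1$. The expansions of arbitrary order in [11, 12] require more regular data.
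* Borisov [2] obtained a convergent expansion in $H^{-1}\to H^1$ when only the *lower-order* coefficients depend on $\varepsilon$.

Thus, for a locally periodic principal part, the known accuracy stops at $\varepsilon^2$ in $L^2\to L^2$ and at $\varepsilon$ in $L^2\to H^1$. These approximations do not converge in $H^{-1}\to H^1$. We prove two results.

1. **Theorem 1** gives an approximation in $H^{-1}\to H^1$ with error $O(\delta)$, where $\delta=\varepsilon+\omega(\varepsilon)$, and approximations with error $(C\delta)^N$ for every $N$. Its hypotheses are weaker than those of [1]. For Lipschitz dependence on $x$, the error is $(C\varepsilon)^N$.
2. **Theorem 2** gives, for smooth dependence on $x$, a complete two-scale asymptotic series in the same norm.

Both results use cell problems at all quasimomenta. These describe the response to data that oscillate on the scale $\varepsilon$.

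Several tools are borrowed. Cell averaging comes from periodic unfolding [15], and the interpolation operator $J_\varepsilon$ from [13]. Quasimomentum-dependent cell problems are used for purely periodic operators in [14]. WKB expansions in modulated periodic media are classical [12, 16]. Lemma 2 adapts Calderón's commutator estimate, with the paraproduct method of Coifman–Meyer [17].

## 2. Setting and results

Let $E=\mathbb C^n\oplus\mathbb C^{n\times d}$. For $u:\mathbb R^d\to\mathbb C^n$ put $Du=(u,\nabla u)$, and identify $\nabla u$ with $(0,\nabla u)$. Let $\mathbb T^d=\mathbb R^d/\mathbb Z^d$, and let
$$A:\mathbb R^d\to L^\infty(\mathbb T^d;\operatorname{End}E)$$
be bounded and uniformly continuous. Set
$$H_\varepsilon=D^*A(x,x/\varepsilon)D:H^1\to H^{-1},$$
$$\omega(\varepsilon)=\sup_{|x-x'|_\infty\le\varepsilon}\|A(x,\cdot)-A(x',\cdot)\|_\infty,\qquad \delta=\varepsilon+\omega(\varepsilon).$$
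The matrix $A$ includes the lower-order terms and the spectral parameter. No symmetry is required. We assume:

**(A1)** There is $c>0$ such that $\operatorname{Re}\int_{\mathbb R^d}\langle A(z,y)\nabla u,\nabla u\rangle\,dy\ge c\|\nabla u\|^2$ for all $z\in\mathbb R^d$ and $u\in H^1$.

For an orthogonal projection $P$, let $[A]_P$ be the inverse of $PAP$ on $\operatorname{ran}P$, extended by zero. Thus
$$[A]_P=P(1-P+PAP)^{-1},\qquad PA[A]_P=[A]_PAP=P.$$

Let $\square=[0,1)^d$ and $\mathfrak H=L^2(\square;E)$. In $\mathfrak H$, let $M$ be the orthogonal projection onto constants, and $\Pi^c$ the one onto gradients of periodic $H^1$ functions. With $A_z=A(z,\cdot)$, put
$$S_z=[A_z]_{\Pi^c},\qquad X_z=(1-S_zA_z)M,\qquad Y_z=M(1-A_zS_z),\qquad A^0(z)e=MA_zX_ze\quad(e\in E).$$
Here $S_z$ solves the usual cell problem, $X_ze$ is $e$ plus the gradient of its corrector, and $A^0$ is the homogenized matrix. We assume:

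**(A2)** $H_0=D^*A^0(x)D:H^1\to H^{-1}$ has a bounded inverse $R_0$.

After a linear change of variables, the operator $\mathcal H_\varepsilon-\lambda G_\varepsilon$ of [1] has this form, with $\omega(\varepsilon)=O(\varepsilon)$. Positivity of its principal matrix and the rank condition on $B$ give (A1). Condition (A2) holds for the values of $\lambda$ allowed in [1], and also in spectral gaps of the homogenized problem.

### 2.1. Continuous dependence on the slow variable

Let $\Pi$ be the orthogonal projection of $L^2(\mathbb R^d;E)$ onto the closure of the gradients. Operators on $\mathfrak H$ act on $L^2(\mathbb R^d;E)$ cell by cell. Define
$$\Gamma_z=[A_z]_\Pi,\qquad \Gamma^0_z=[A^0(z)]_\Pi,\qquad B_z=\Gamma_z-X_z\Gamma_z^0Y_z .$$
Lemma 1 shows that $S_z$, $\Gamma_z$ and $\Gamma_z^0$ exist. The operator $B_z$ is periodic and independent of $\varepsilon$. The Floquet transform reduces it to quasi-periodic cell problems.

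For a family $T=(T_z)$ of periodic operators put
$$\operatorname{Op}(T)=U_\varepsilon^{-1}\Big(\sum_{m\in\mathbb Z^d}T_{\varepsilon m}\mathbf 1_{m+\square}\Big)U_\varepsilon,\qquad (U_\varepsilon g)(y)=\varepsilon^{d/2}g(\varepsilon y).$$
Finally, let
$$G_\varepsilon=\operatorname{Op}(X)\,DR_0D^*\operatorname{Op}(Y)+\operatorname{Op}(B),\qquad P_\varepsilon=(1-\Delta)^{-1}D^*G_\varepsilon D(1-\Delta)^{-1}.$$

**Theorem 1.** *Assume (A1) and (A2). There are $C,\delta_0>0$, depending only on $d,n,c,\|A\|_\infty$ and $\|R_0\|_{H^{-1}\to H^1}$, with the following property. If $\delta\le\delta_0$, then $R_\varepsilon=H_\varepsilon^{-1}$ exists, $\|R_\varepsilon\|_{H^{-1}\to H^1}\le C$, and*
$$\|DR_\varepsilon D^*-G_\varepsilon\|_{L^2\to L^2}\le C\delta. \tag{2.1}$$
*Moreover, for every $N\ge1$,*
$$\Big\|R_\varepsilon-P_\varepsilon\sum_{j=0}^{N-1}(1-H_\varepsilon P_\varepsilon)^j\Big\|_{H^{-1}\to H^1}\le (C\delta)^N. \tag{2.2}$$
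*For each $0<s<1$, the rate $\varepsilon^s$ in (2.1) is optimal for coefficients that are $C^{0,s}$ in $x$.*

The approximations in (2.2) apply $H_\varepsilon$ but never invert it. Every problem that has to be solved is independent of $\varepsilon$.

Estimate (2.1) contains (1.1). Let $M_\varepsilon=\operatorname{Op}(M)$ be averaging over $\varepsilon$-cells. Since $S,\Gamma,\Gamma^0$ annihilate fields of the form $(f,0)$,
$$G_\varepsilon(f,0)=\operatorname{Op}(X)DR_0M_\varepsilon f. \tag{2.3}$$
The first component of this field is $M_\varepsilon R_0M_\varepsilon f$. By Poincaré's inequality, $1-M_\varepsilon$ is $O(\varepsilon)$ from $H^1$ to $L^2$ and from $L^2$ to $H^{-1}$. Hence
$$\|R_\varepsilon-R_0\|_{L^2\to L^2}+\|DR_\varepsilon-\operatorname{Op}(X)DR_0\|_{L^2\to L^2}\le C\delta .$$
Under the smoothness assumed in [1], removing the averaging and freezing in $\operatorname{Op}(X)$ costs $O(\varepsilon)$, which gives (1.1).

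### 2.2. Smooth dependence on the slow variable

Now assume also:

**(A3)** $A$ is smooth as a map $\mathbb R^d\to L^\infty(\mathbb T^d)$, and all its derivatives are bounded.

Let $W$ be the mean-zero subspace of $H^1(\mathbb T^d;\mathbb C^n)$, and let $V=\mathbb C^n\oplus W$. For integers $s\ge0$ put
$$\mathcal F^s=H^s(\mathbb R^d;\mathfrak H),\qquad \mathcal X^s=H^{s+1}\oplus H^s(\mathbb R^d;W),\qquad \mathcal Y^s=H^{s-1}\oplus H^s(\mathbb R^d;W^*).$$
Below, stars denote formal adjoints, and objects with negative index are zero.

*The classical recursion.* Put $D_0(u,w)=D_xu+\nabla_yw$, $D_1(u,w)=D_xw$, and $D_j=0$ for $j\ge2$. Write
$$L(\varepsilon)=(D_0+\varepsilon D_1)^*A(D_0+\varepsilon D_1)=L_0+\varepsilon L_1+\varepsilon^2L_2 .$$
Define $\mathcal C_j:\mathcal F^{s+j}\to\mathcal X^s$ by
$$L_0\mathcal C_j=D_j^*-L_1\mathcal C_{j-1}-L_2\mathcal C_{j-2}. \tag{2.4}$$
These are the classical two-scale terms. The $j$-th one loses $j$ derivatives, so they do not by themselves give an operator-norm expansion.

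*The WKB recursion.* Let $\Omega=\{(t,\eta)\in\mathbb R\times\mathbb S^{d-1}:t\eta\in(-2\pi,2\pi)^d\}$. On $V$-valued functions of $x$ put
$$d_0(u,w)=\big(0,\ iu\otimes\eta+\nabla_yw+it\,w\otimes\eta\big),\qquad d_1(u,w)=D_x(u+tw),$$
and $d_l=0$ for $l\ge2$. Write $(d_0+hd_1)^*A(d_0+hd_1)=p_0+hp_1+h^2p_2$. Define $a_l(x,t,\eta):\mathfrak H\to V$ by
$$p_0a_lg=d_l^*g-p_1a_{l-1}g-p_2a_{l-2}g\qquad(g\in\mathfrak H\text{ independent of }x). \tag{2.5}$$
Each step is a cell problem with quasimomentum $t\eta$. Put
$$a_{l,j}=\frac1{j!}\partial_t^ja_l\big|_{t=0},\qquad b_l=t^{-l}\Big(a_l-\sum_{j\le l}t^ja_{l,j}\Big).$$

*The terms of the expansion.* Let $\sigma(\xi)(u,w)=(u/|\xi|,w)$ and
$$\mathcal O[a]F(x)=(2\pi)^{-d/2}\int_{|\xi|\ge1}e^{ix\cdot\xi}\sigma(\xi)a(x,\xi)\hat F(\xi)\,d\xi .$$
Inside $\mathcal O[\cdot]$ we always substitute $t=\varepsilon|\xi|$, $\eta=\xi/|\xi|$ and $h=1/|\xi|$. Define
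$$\widehat{J_\varepsilon g}(\xi,y)=\mathbf 1_{[-\pi,\pi)^d}(\varepsilon\xi)\sum_{q\in2\pi\mathbb Z^d}\hat g(\xi+q/\varepsilon)e^{iq\cdot y},\qquad I_\varepsilon(u,w)(x)=u(x)+\varepsilon w(x,x/\varepsilon),$$
and
$$K_j=\mathcal C_j-\sum_{l<j}\mathcal O\big[|\xi|^{j-l}a_{l,j}\big],\qquad T_j(\varepsilon)=I_\varepsilon\big(K_j+\mathcal O[b_j]\big)J_\varepsilon . \tag{2.6}$$
The operators $K_j$ and the functions $b_j(x,t,\eta)$ are independent of $\varepsilon$.

**Theorem 2.** *Assume (A1)–(A3). Each $K_j$ extends to a bounded operator $\mathcal F^s\to\mathcal X^s$ for every $s$. For small $\varepsilon$ one has $\|T_j(\varepsilon)\|_{L^2\to H^1}\le C_j$, and for every $N\ge1$,*
$$\Big\|R_\varepsilon D^*-\sum_{j=0}^{N-1}\varepsilon^jT_j(\varepsilon)\Big\|_{L^2(\mathbb R^d;E)\to H^1}\le C_N\varepsilon^N. \tag{2.7}$$

Every $f\in H^{-1}$ equals $D^*g$ with $g=D(1-\Delta)^{-1}f$ and $\|g\|=\|f\|_{H^{-1}}$. So (2.7) is a complete expansion of $R_\varepsilon$ in $H^{-1}\to H^1$, and hence also in $L^2\to H^1$ and $L^2\to L^2$. The subtraction in (2.6) removes the derivative loss of the classical terms, and the symbols $b_j$ resum what was removed.

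## 3. A calculus for frozen operators

In Sections 3 and 4 we conjugate by $U_\varepsilon$ and work in the variable $y=x/\varepsilon$. The symbol $O(\delta)$ denotes an operator on $L^2$ of norm at most $C\delta$, with $C$ as in Theorem 1.

Identify $L^2(\mathbb R^d;E)$ with $\ell^2(\mathbb Z^d;\mathfrak H)$. Fourier series turn a periodic operator $T$ into multiplication by its fibres $T(k)\in\mathcal B(\mathfrak H)$, where $k\in\mathbb R^d/2\pi\mathbb Z^d$. The block of $T$ from cell $m'$ to cell $m$ is the Fourier coefficient $T[m-m']$.

Call a function of $k$ *polar-smooth* if it is smooth for $k\ne0$ and $(t,\eta)\mapsto T(t\eta)$ extends smoothly to $[0,1]\times\mathbb S^{d-1}$. Its value at $t=0$ is written $T(0,\eta)$. Let $\mathfrak S_2$ denote the Hilbert–Schmidt operators on $\mathfrak H$.

**Definition.** The class $\mathcal P$ consists of the families $T_z(k)=T'_z(k)+T''_z(k)$ such that:

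* $T'_z$ is smooth with values in $\mathcal B(\mathfrak H)$, and $T''_z$ is polar-smooth with values in $\mathfrak S_2$;
* each smoothness seminorm of $T'_z$ and $T''_z$ is bounded in $z$;
* each such seminorm of $T'_z-T'_{z'}$ and $T''_z-T''_{z'}$ is at most $C\|A_z-A_{z'}\|_\infty$.

The subclass $\mathcal P_0$ consists of the families for which $T_z(0,\eta)=T_z(0)$ does not depend on $\eta$. A family $T\in\mathcal P_0$ is *mean-free* if $MT(0)=0$.

Both classes are algebras closed under adjoints. We usually suppress $z$. Fix $\theta\in C_c^\infty(\{|k|<1\})$ equal to $1$ near $0$. Let $\pi(\zeta)$ be the orthogonal projection of $E$ onto $\{(0,v\otimes\zeta):v\in\mathbb C^n\}$. This is the Fourier symbol of $\Pi$.

**Lemma 1.** *The families $A,A^0,S,X,Y,\Pi,\Gamma,\Gamma^0$ are well defined and belong to $\mathcal P$. With $\gamma(\eta)=[A^0]_{\pi(\eta)}$,*
$$\Pi(0,\eta)=\Pi^c+\pi(\eta)M,\qquad \Gamma(0,\eta)=S+X\gamma(\eta)Y,\qquad \Gamma^0(0,\eta)=[A^0]_{\Pi^c}+\gamma(\eta)M .$$
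*Consequently $B\in\mathcal P_0$ and $B(0)=S$. If $T$ is mean-free, so are $\Pi T$ and $\Gamma^0T$, and $(\Pi T)(0)=\Pi^cT(0)$.*

*Proof.* On the mode $e^{i(k+q)\cdot y}$, $q\in2\pi\mathbb Z^d$, the fibre $\Pi(k)$ acts as $\pi(k+q)$. So it is smooth for $k\neq0$. For $0<|k|<2$,
$$\Pi(k)=\Pi'(k)+\pi(k)M(k),\qquad M(k)=e^{ik\cdot y}Me^{-ik\cdot y},$$
where $\Pi'(k)\le\Pi(k)$ is a smooth family of projections and $\Pi'(0)=\Pi^c$. Hence $\Pi\in\mathcal P$.

By (A1), $\operatorname{Re}A\ge c$ on $\operatorname{ran}\Pi(k)$ for almost every $k$. By continuity this holds for all $k\ne0$ and on $\operatorname{ran}\Pi(0,\eta)$. In particular $S$ exists. The $k$-independent families $S,X,Y,A^0$ are Lipschitz functions of $A_z$.

The operators $\Lambda=1-\Pi+\Pi A\Pi$ and $\Lambda'=1-\Pi'+\Pi'A\Pi'$ have real parts at least $\min(1,c)$. Thus $\Lambda'^{-1}$ is smooth, $\Lambda^{-1}$ is polar-smooth, and
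$$\Lambda^{-1}-\Lambda'^{-1}=\Lambda^{-1}(\Lambda'-\Lambda)\Lambda'^{-1}$$
is polar-smooth in $\mathfrak S_2$ near $0$. The resolvent identity gives Lipschitz dependence on $A_z$ in every seminorm. So $\Gamma=\Pi\Lambda^{-1}\in\mathcal P$.

For $e\in\operatorname{ran}\pi(\eta)$ we have $Xe\in\operatorname{ran}\Pi(0,\eta)$. Since $\Pi^cAX=0$,
$$\operatorname{Re}\langle A^0e,e\rangle=\operatorname{Re}(AXe,Xe)\ge c|e|^2.$$
So $A^0$ satisfies (A1), and $\Gamma^0\in\mathcal P$ by the same argument. The formula for $\Gamma^0(0,\eta)$ holds because $A^0$ commutes with $M$.

Write $\Gamma(0,\eta)g=e+F$ with $e\in\operatorname{ran}\pi(\eta)$ and $F\in\operatorname{ran}\Pi^c$. The equation $\Pi^c(A(e+F)-g)=0$ gives $e+F=Sg+Xe$. The equation $\pi(\eta)M(A(e+F)-g)=0$ then reads $\pi(\eta)(A^0e-Yg)=0$. Hence $e=\gamma(\eta)Yg$.

The remaining claims follow from $X=XM$, $Y=MY$ and $M\Pi^c=0$. ∎

We use the following standard bound. Suppose $\mu$ is supported in the unit ball and $\|\partial^\alpha\mu(k)\|\le|k|^{p-|\alpha|}$ for $|\alpha|\le d+3$, where $p\in\{1,2\}$. Then its convolution kernel satisfies
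$$\|\check\mu(x)\|\le C\langle x\rangle^{-d-p}. \tag{3.1}$$
Indeed, the dyadic piece $|k|\sim2^{-j}$ contributes at most $C2^{-j(d+p)}\langle2^{-j}x\rangle^{-d-3}$.

**Lemma 2.** *Let $\mu$ be scalar and as above, with $p=1$. Let $a:\mathbb Z^d\to\mathfrak S_2$ be bounded, with $\|a(m)-a(m')\|_{\mathfrak S_2}\le \ell\,|m-m'|$. Then the matrix $\check\mu(m-m')(a(m)-a(m'))$ has norm at most $C_d\,\ell$ on $\ell^2(\mathbb Z^d;\mathfrak H)$.*

*Proof.* Extend $a$ to $\mathbb R^d$ by multilinear interpolation. Apply (3.1) to $\mu$ and to $k\mu$. For $x\in m+\square$ and $x'\in m'+\square$, the kernel $\check\mu(x-x')(a(x)-a(x'))$ then differs from the matrix entry by $O(\ell\langle m-m'\rangle^{-d-1})$. This is summable. So it suffices to bound the commutator $[\mu,a]$ on $L^2(\mathbb R^d;\mathfrak H)$, where $\mu$ acts as a Fourier multiplier.

Let $\phi$ be real, smooth, equal to $1$ for $|k|\le1$ and to $0$ for $|k|\ge2$. Let $\Sigma_i$ be the multiplier $\phi(2^{-i}k)$, and let $\Delta_i=\Sigma_i-\Sigma_{i-1}$. We test on functions whose spectra are compact and avoid $0$, and split $\sum_{i,j}\Delta_i[\mu,a]\Delta_j$ into three parts.

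If $|i-j|\le2$, we may replace $\mu$ by a smooth localization $\mu_i$ to $|k|\sim2^i$. Since $\int|x||\check\mu_i|\,dx\le C$, each term has norm at most $C\ell$. By almost orthogonality, so does their sum.

The part $j\le i-3$ equals $\sum_i\Delta_i(\mu a_i-a_i\mu)\Sigma_{i-3}$, where $a_i$ is a smooth frequency localization of $a$ to $|k|\sim2^i$. We can write $2^ia_i=\psi_i*\nabla a$, with $\psi_i=2^{id}\psi(2^i\cdot)$ and $\psi$ a fixed vector of Schwartz functions of mean zero. In particular $\|a_i\|_\infty\le C2^{-i}\ell$. The squared norm of this part applied to $f$ is therefore at most
$$C\sum_i\int\|\psi_i*\nabla a\|_{\mathfrak S_2}^2\,\|\Sigma_{i-3}f\|_{\mathfrak H}^2\,dx+C\ell^2\sum_i4^{-i}\|\mu\Sigma_{i-3}f\|^2 .$$
The second term is at most $C\ell^2\|f\|^2$ by Plancherel.

For the first term, let $I$ be a cube of side $r$. Then
$$\sum_{2^{-i}\le r}\int_I\|\psi_i*\nabla a\|^2_{\mathfrak S_2}\,dx\le C\ell^2|I| .$$
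For $\mathbf 1_{3I}\nabla a$ this follows from Plancherel in the Hilbert space $\mathfrak S_2$. For the rest of $\nabla a$, the convolution is at most $C\ell\,2^{-i}/r$ on $I$. So we have a scalar Carleson measure. The Carleson embedding theorem and the maximal theorem [18, Ch. II, §2], applied to $\|f(\cdot)\|_{\mathfrak H}$, bound the first term by $C\ell^2\|f\|^2$.

Up to sign, the part $i\le j-3$ is the adjoint of the preceding part for $\bar\mu$ and $a^*$. ∎

Let $\operatorname{Op}'(T)=\sum_m\mathbf 1_{m+\square}T_{\varepsilon m}=\operatorname{Op}(T^*)^*$.

**Lemma 3.** *If $T\in\mathcal P$, then $\|\operatorname{Op}(T)\|\le C$. If $T\in\mathcal P_0$, then $\operatorname{Op}'(T)-\operatorname{Op}(T)=O(\delta)$.*

*Proof.* Taylor's formula in $t=|k|$ gives
$$T''(k)=\theta(k)T_0(\eta)+\theta(k)|k|T_1(\eta)+T_2(k),\qquad\|\partial^\alpha T_2(k)\|\le C_\alpha|k|^{2-|\alpha|}.$$
Note that $\|A_{\varepsilon m}-A_{\varepsilon m'}\|_\infty\le C\delta|m-m'|$.

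By (3.1), the blocks of $\operatorname{Op}(T'+T_2)$ are $O(\langle m-m'\rangle^{-d-2})$. The blocks of $(\operatorname{Op}'-\operatorname{Op})(T'+T_2)$ are $O(\delta\langle m-m'\rangle^{-d-1})$. Schur's test handles these terms.

Expand $T_i=\sum_\nu a_{i,\nu}(z)\chi_\nu(\eta)$, $i=0,1$, in spherical harmonics. The $\mathfrak S_2$ bounds of the $a_{i,\nu}$, and their Lipschitz constants with respect to $A_z$, decay faster than any power of $\nu$. Each $C^r$ norm of $\chi_\nu$ grows polynomially.

The quantization of each term is multiplication by $a_{i,\nu}(\varepsilon m)$, followed by a bounded scalar multiplier on $\ell^2(\mathbb Z^d;\mathfrak H)$. Summing over $\nu$ proves boundedness.

If $T\in\mathcal P_0$, then $\theta T_0$ is smooth and can be included in $T'$. Apply Lemma 2 to each term of $\theta|k|T_1$ and sum over $\nu$. ∎

We record three product rules. If $\Phi$ is periodic and independent of $z$, and $\Psi\in\mathcal P$ is independent of $k$, then
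$$\Phi\operatorname{Op}(T)=\operatorname{Op}(\Phi T),\quad \operatorname{Op}(T)\operatorname{Op}(\Psi)=\operatorname{Op}(T\Psi),\quad \operatorname{Op}(\Psi)\operatorname{Op}(T)=\operatorname{Op}(\Psi T)+O(\delta). \tag{3.2}$$
The first two are immediate. The third, for $T\in\mathcal P_0$, follows from Lemma 3 and the identity $\operatorname{Op}(\Psi)\operatorname{Op}'(T)=\operatorname{Op}'(\Psi T)$.

Let $A_\varepsilon$ and $A^0_\varepsilon$ be multiplication by $A(\varepsilon y,y)$ and $A^0(\varepsilon y)$. They equal $\operatorname{Op}(A)+O(\delta)$ and $\operatorname{Op}(A^0)+O(\delta)$.

Let $\Pi_\varepsilon$ be the orthogonal projection onto the rescaled range of $D$, which is $\{(\varepsilon v,\nabla v):v\in H^1\}$. Since $D$ is an isometry on $H^1$, the rescaled operator $DR_0D^*$ is
$$\mathcal G_0=[A^0_\varepsilon]_{\Pi_\varepsilon}.$$
Likewise, $R_\varepsilon$ exists exactly when $[A_\varepsilon]_{\Pi_\varepsilon}$ does, and the latter is then the rescaled $DR_\varepsilon D^*$.

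We will use the identity
$$F-[A]_PF'=(1-[A]_PA)(1-P)F+[A]_PP(AF-F'), \tag{3.3}$$
valid for all operators $F,F'$ whenever $[A]_P$ exists.

**Lemma 4.**

1. *If $T$ is mean-free, then $(\Pi_\varepsilon-\Pi)\operatorname{Op}(T)=O(\varepsilon)$.*
2. *If $T\in\mathcal P_0$ and $T(0)M=0$, then $\operatorname{Op}(T)\mathcal G_0=\operatorname{Op}(T\Gamma^0)+O(\delta)$.*

*Proof.* (1) The Fourier symbols of $\Pi_\varepsilon$ and $\Pi$ differ by at most $\varepsilon/|\zeta|$. So $\Phi=(\Pi_\varepsilon-\Pi)|\nabla|$ has norm at most $\varepsilon$.

Near $k=0$, the fibre of $|\nabla|^{-1}$ is a smooth function plus $|k|^{-1}M(k)$. The function $M(k)T(k)$ is polar-smooth in $\mathfrak S_2$ and vanishes at $t=0$. Hence $|\nabla|^{-1}T\in\mathcal P$, and
$$(\Pi_\varepsilon-\Pi)\operatorname{Op}(T)=\Phi\operatorname{Op}(|\nabla|^{-1}T)=O(\varepsilon).$$

(2) First let $T$ be mean-free, and put $F=\operatorname{Op}(\Gamma^0T)$. Then $\Pi F=F$, so (1) gives $(1-\Pi_\varepsilon)F=O(\varepsilon)$. The family $Z=A^0\Gamma^0T-T$ is mean-free and satisfies $\Pi Z=0$. By (3.2) and (1),
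$$\Pi_\varepsilon\big(A^0_\varepsilon F-\operatorname{Op}(T)\big)=\Pi_\varepsilon\operatorname{Op}(Z)+O(\delta)=O(\delta).$$
Now (3.3) gives $\mathcal G_0\operatorname{Op}(T)=\operatorname{Op}(\Gamma^0T)+O(\delta)$.

If instead $T(0)M=0$, apply this result to the mean-free family $T^*$ and the coefficient $(A^0)^*$. Then take adjoints and use Lemma 3. ∎

## 4. Proof of Theorem 1

Write $G=\operatorname{Op}(X)\mathcal G_0\operatorname{Op}(Y)+\operatorname{Op}(B)$ for the rescaled $G_\varepsilon$. It is uniformly bounded by Lemma 3.

**Step 1: $(1-\Pi_\varepsilon)G=O(\delta)$.** The family $X-M=-SAM$ is mean-free and takes values in $\operatorname{ran}\Pi^c$. So $F_1=\Pi(X-M)$ is mean-free, with $F_1(0)=X-M$. Put $Q_1=X-1-F_1$. Then $Q_1(0)=M-1$, so Lemma 4(2) applies to $Q_1$ and gives
$$G=(1+\operatorname{Op}(F_1))\mathcal G_0\operatorname{Op}(Y)+\operatorname{Op}(Z_1)+O(\delta),$$
where
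$$Z_1=B+Q_1\Gamma^0Y=\Gamma-(1+F_1)\Gamma^0Y.$$
The first expression and Lemma 1 show that $Z_1\in\mathcal P_0$ with $Z_1(0)=S$, so $Z_1$ is mean-free. The second shows that $\Pi Z_1=Z_1$. Also $\Pi F_1=F_1$ and $(1-\Pi_\varepsilon)\mathcal G_0=0$. Lemma 4(1), applied to $F_1$ and $Z_1$, proves the claim.

**Step 2: $\Pi_\varepsilon(A_\varepsilon G-1)=O(\delta)$.** Both $M$ and $\Pi^c$ annihilate $AX-A^0M$ from the left. So $F_2=(1-\Pi)(AX-A^0M)$ is mean-free, with $F_2(0)=AX-A^0M$ and $\Pi F_2=0$. Put $Q_2=AX-A^0-F_2$. Then $Q_2(0)=A^0(M-1)$. By (3.2) and Lemma 4(2),
$$A_\varepsilon G=(A^0_\varepsilon+\operatorname{Op}(F_2))\mathcal G_0\operatorname{Op}(Y)+\operatorname{Op}(AB+Q_2\Gamma^0Y)+O(\delta).$$
We have $\Pi_\varepsilon A^0_\varepsilon\mathcal G_0=\Pi_\varepsilon$, and $\Pi_\varepsilon\operatorname{Op}(F_2)=O(\varepsilon)$ by Lemma 4(1). Therefore $\Pi_\varepsilon(A_\varepsilon G-1)=\Pi_\varepsilon\operatorname{Op}(Z_2)+O(\delta)$, where
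$$Z_2=Y-1+AB+Q_2\Gamma^0Y=(A\Gamma-1)-(A^0\Gamma^0-1)Y-F_2\Gamma^0Y .$$
The second expression shows that $\Pi Z_2=0$. The first shows that $Z_2\in\mathcal P_0$ and
$$MZ_2(0)=Y-M+MAS=0.$$
Lemma 4(1) proves the claim.

**Step 3: the estimates.** Steps 1 and 2 give
$$(\Pi_\varepsilon A_\varepsilon\Pi_\varepsilon)(\Pi_\varepsilon G\Pi_\varepsilon)=\Pi_\varepsilon+O(\delta).$$
So for small $\delta$, the operator $\Pi_\varepsilon A_\varepsilon\Pi_\varepsilon$ has a uniformly bounded right inverse on $\operatorname{ran}\Pi_\varepsilon$. The coefficient $A^*$ satisfies the same hypotheses, with homogenized matrix $(A^0)^*$. Hence there is also a left inverse. Thus $R_\varepsilon$ exists and is uniformly bounded.

Identity (3.3), with $F=G$ and $F'=1$, now gives (2.1).

Since $D^*D=1-\Delta$, estimate (2.1) gives $\|R_\varepsilon-P_\varepsilon\|_{H^{-1}\to H^1}\le C\delta$. Hence $\|1-H_\varepsilon P_\varepsilon\|_{H^{-1}\to H^{-1}}\le C\delta$. The difference in (2.2) equals $R_\varepsilon(1-H_\varepsilon P_\varepsilon)^N$, which proves (2.2).

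**Step 4: optimality.** Take $n=1$ and, in the original variables,
$$H_\varepsilon=-\Delta+1+v(x_1)\cos(2\pi x_1/\varepsilon),\qquad v(t)=\sum_{j\ge1}2^{-js}\cos(2\pi2^jt)\in C^{0,s}.$$
Then $H_0=-\Delta+1$. For $\varepsilon=2^{-l}$, the oscillating potential equals $\varepsilon^s/2$ plus cosines of frequency at least $\pi/\varepsilon$ with uniformly summable amplitudes. The sum of these cosines is the derivative of a function of size $O(\varepsilon)$, so it is $O(\varepsilon)$ as a map $H^1\to H^{-1}$. Thus
$$R_\varepsilon=R_0-\tfrac12\varepsilon^sR_0^2+O(\varepsilon+\varepsilon^{2s})\quad\text{on }L^2.$$
By (2.3), the corresponding block of $G_\varepsilon$ is $R_0+O(\varepsilon)$. So the error in (2.1) is at least $c'\varepsilon^s$ for large $l$. ∎

## 5. Proof of Theorem 2

### 5.1. The recursions are solvable

We identify $W^*$ with the mean-zero part of $H^{-1}(\mathbb T^d)$. Then
$$D_0^*F=(D_x^*MF,\nabla_y^*F),\qquad D_1^*F=(0,(1-M)D_x^*F).$$
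It follows that $D_i:\mathcal X^{s+i}\to\mathcal F^s$, $D_i^*:\mathcal F^{s+i}\to\mathcal Y^s$ and $L_i:\mathcal X^{s+i}\to\mathcal Y^s$ are bounded.

To solve $L_0(u,w)=(\rho_1,\rho_2)\in\mathcal Y^s$, put $F'=\nabla_y(-\Delta_y)^{-1}\rho_2\in\mathcal F^s$. The system is equivalent to
$$\nabla_yw=S(F'-ADu),\qquad H_0u=\rho_1-D^*MASF'.$$
By (A3), $S_x$ and $A^0(x)$ are smooth with bounded derivatives. By (A2) and difference quotients, $H_0:H^{s+1}\to H^{s-1}$ is an isomorphism. Hence $L_0:\mathcal X^s\to\mathcal Y^s$ is an isomorphism, and (2.4) is solvable.

For $(t,\eta)\in\Omega$ with $k=t\eta\ne0$,
$$e^{ik\cdot y}d_0(u,w)=\nabla_y\big(e^{ik\cdot y}(u/t+w)\big)\in\operatorname{ran}\Pi(k).$$
The fibre coercivity in the proof of Lemma 1 gives, for $v=(u,w)$,
$$\operatorname{Re}\langle p_0v,v\rangle\ge c\|d_0v\|^2=c\Big(|u|^2+\sum_{q\ne0}|k+q|^2|w_q|^2\Big),$$
where $w_q$ are the Fourier coefficients of $w$. By continuity this also holds at $t=0$. So $p_0:V\to V^*$ is invertible, uniformly in $x$ and locally uniformly on $\Omega$.

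Therefore $a_l$ and, by Taylor's formula, $b_l$ are *admissible*: they are smooth on $\mathbb R^d\times\Omega$, and every derivative is bounded when $(t,\eta)$ stays in a compact set.

### 5.2. Two estimates

Call $F$ *band-limited* if its $x$-spectrum lies in $\varepsilon^{-1}[-\pi,\pi]^d$. Let $\mathcal O'$ be defined like $\mathcal O$, for $V^*$-valued symbols and with $\sigma^{-1}$ in place of $\sigma$.

**Lemma 5.** *Let $\alpha$ be admissible and let $p\ge0$ be an integer. On band-limited functions, the operator $\mathcal O[h^p\alpha]:\mathcal F^s\to\mathcal X^{s+p}$ is bounded uniformly in $\varepsilon$. The same holds for $\mathcal O'[h^p\alpha]:\mathcal F^s\to\mathcal Y^{s+p}$. If $\alpha$ does not depend on $t$, no band limitation is needed.*

*Proof.* Only the compact set $\{t\eta\in[-\pi,\pi]^d\}\subset\Omega$ matters. Multiply $\alpha$ by a cutoff equal to $1$ there, and expand in a Fourier series in $t$ and spherical harmonics in $\eta$. This gives
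$$\alpha=\sum_\nu\alpha_\nu(x)\chi_\nu(t,\eta),\qquad|\chi_\nu|\le1,\qquad\sum_\nu\|\alpha_\nu\|_{C_b^r}<\infty\ \text{ for every }r .$$
Each term is a Fourier multiplier followed by multiplication by $\alpha_\nu$. Apply Plancherel to each component and sum. If $\alpha$ does not depend on $t$, expand in $\eta$ only. ∎

Let $\tau F(x)=F(x,x/\varepsilon)$. Fix an integer $r>d/2+1$. On each of the three scales $\mathcal F^s,\mathcal X^s,\mathcal Y^s$, write $\|\cdot\|_s$ for the norm and put $\|\cdot\|_*=\sum_{s\le r}\varepsilon^s\|\cdot\|_s$.

**Lemma 6.** *For $U\in\bigcap_s\mathcal X^s$ and $F\in\bigcap_s\mathcal F^s$,*
$$\|I_\varepsilon U\|_{H^1}\le C\|U\|_*,\qquad \|D^*\tau F\|_{H^{-1}}\le C\varepsilon^{-1}\|(D_0+\varepsilon D_1)^*F\|_* .$$

*Proof.* Apply Sobolev's inequality in the first variable on each $\varepsilon$-cell, and then integrate over the cell. This gives
$$\|\tau F\|_{L^2}\le C\sum_{s\le r-1}\varepsilon^s\|F\|_s. \tag{5.1}$$
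The first claim follows because $DI_\varepsilon U=\tau(D_0+\varepsilon D_1)U$.

Let $(\rho_1,\rho_2)=(D_0+\varepsilon D_1)^*F$ and $F'=\nabla_y(-\Delta_y)^{-1}\rho_2$. If $F$ is a trigonometric polynomial in $y$, the chain rule gives
$$D^*\tau F=\rho_1+\varepsilon^{-1}\tau\rho_2=\rho_1+\nabla^*\tau F'-\tau\nabla_x^*F'.$$
By (5.1), the equality of the outer expressions extends to all $F$ in the statement. Applying (5.1) to $F'$ and $\nabla_x^*F'$ proves the second claim. ∎

### 5.3. An approximate solution with no loss of derivatives

Fix $m\ge2$ and a band-limited $F\in\mathcal F^0$. Since $ht=\varepsilon$, direct differentiation gives
$$(D_0+\varepsilon D_1)\,e^{ix\cdot\xi}\sigma=e^{ix\cdot\xi}(d_0+hd_1),\qquad (D_0+\varepsilon D_1)^*e^{ix\cdot\xi}=e^{ix\cdot\xi}\sigma^{-1}(d_0+hd_1)^* .$$
Let $U'=\mathcal O\big[\sum_{l<m}h^la_l\big]F$, and let $\mathbf 1_<$ be the Fourier projection onto $|\xi|<1$. By (2.5),
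$$L(\varepsilon)U'-(D_0+\varepsilon D_1)^*F=\mathcal O'[h^me_0+h^{m+1}e_1]F-(D_0+\varepsilon D_1)^*\mathbf 1_<F, \tag{5.2}$$
where $e_0=p_1a_{m-1}+p_2a_{m-2}$ and $e_1=p_2a_{m-1}$.

Write $e_i=\sum_{j<m}t^je_{i,j}(x,\eta)+t^m\tilde e_i$, with $\tilde e_i$ admissible. Using $ht=\varepsilon$ again, the right side of (5.2) becomes
$$-\sum_{j<m}\varepsilon^j\Phi_jF+\varepsilon^m\mathcal O'[\tilde e_0+h\tilde e_1]F,\qquad \Phi_j=D_j^*\mathbf 1_<-\sum_{i=0}^1\mathcal O'[h^{m+i-j}e_{i,j}].$$
The operator $\Phi_j$ is independent of $\varepsilon$. By Lemma 5 it maps $\mathcal F^s$ to $\mathcal Y^{s+m-j}$.

This gain of derivatives compensates for the loss in the classical recursion. Define
$$Z_j=L_0^{-1}(\Phi_j-L_1Z_{j-1}-L_2Z_{j-2}),\qquad 0\le j<m.$$
By induction, $Z_j:\mathcal F^s\to\mathcal X^{s+m-j}$ is bounded. Put $U=U'+\sum_{j<m}\varepsilon^jZ_jF$. Its residual $\rho=L(\varepsilon)U-(D_0+\varepsilon D_1)^*F$ is
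$$\rho=\varepsilon^m\big(\mathcal O'[\tilde e_0+h\tilde e_1]+L_1Z_{m-1}+L_2Z_{m-2}+\varepsilon L_2Z_{m-1}\big)F .$$
Therefore, for every $s$,
$$\|\rho\|_s\le C_{m,s}\,\varepsilon^m\big(\|F\|_s+\varepsilon\|F\|_{s+1}\big). \tag{5.3}$$

### 5.4. Identification of the terms

By the definition of $b_l$,
$$h^la_l=\sum_{j\le l}\varepsilon^jh^{l-j}a_{l,j}+\varepsilon^lb_l .$$
Hence
$$U=\sum_{j<m}\varepsilon^j\big(\widetilde K_j+\mathcal O[b_j]\big)F,\qquad \widetilde K_j=Z_j+\sum_{l=j}^{m-1}\mathcal O[h^{l-j}a_{l,j}]. \tag{5.4}$$
Each $\widetilde K_j$ is independent of $\varepsilon$ and bounded from $\mathcal F^s$ to $\mathcal X^s$. We claim that $\widetilde K_j=K_j$.

Fix $F$ with compact spectrum and let $\varepsilon\to0$. Then $U$ has a Taylor expansion in $\varepsilon$ in every $\mathcal X^s$. By (5.3) and the invertibility of $L_0$, its coefficient of order $j<m$ is $\mathcal C_jF$.

On the other hand, $\varepsilon^lb_l(x,\varepsilon|\xi|,\eta)$ has Taylor series $\sum_{j>l}\varepsilon^j|\xi|^{j-l}a_{l,j}$. So by (5.4) the same coefficient equals
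$$\widetilde K_jF+\sum_{l<j}\mathcal O[|\xi|^{j-l}a_{l,j}]F.$$
Comparing with (2.6) gives $\widetilde K_jF=K_jF$ on a dense set. Thus $K_j$ extends boundedly from $\mathcal F^s$ to $\mathcal X^s$, and the terms in (5.4) do not depend on $m$.

### 5.5. Conclusion

Let $g\in L^2(\mathbb R^d;E)$ and $F=J_\varepsilon g$. By the definition of $J_\varepsilon$, the function $F$ is band-limited, $\tau F=g$, and $\|F\|_s\le C_s\varepsilon^{-s}\|g\|$. The bounds for $K_j$, together with Lemmas 5 and 6, give $\|T_j(\varepsilon)g\|_{H^1}\le C_j\|g\|$.

Take $m=N+1$. Then $I_\varepsilon U=\sum_{j\le N}\varepsilon^jT_j(\varepsilon)g$, and
$$H_\varepsilon I_\varepsilon U-D^*g=D^*\tau\big(A(D_0+\varepsilon D_1)U-F\big).$$
By Lemma 6 and (5.3), the $H^{-1}$ norm of this expression is at most $C\varepsilon^{-1}\|\rho\|_*\le C\varepsilon^N\|g\|$.

Apply $R_\varepsilon$, which is uniformly bounded by Theorem 1. The term with $j=N$ is itself $O(\varepsilon^N)\|g\|$ in $H^1$, and dropping it gives (2.7). ∎
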